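\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Multiples with large Lagrange constants]{Around Boshernitzan's problem: irrational numbers whose multiples have some large Lagrange constants}
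\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continued fractions, Lagrange constant, mixed Littlewood conjecture, generic subshifts, Baire category}

\begin{document}

\begin{abstract}
The Lagrange constant of an irrational number $\alpha$ is $c(\alpha)=\liminf_{q\to\infty}q\|q\alpha\|$. Einsiedler, Fishman and Shapira proved that $\inf_n c(n\alpha)=0$ for every $\alpha$, and Badziahin, Bugeaud, Einsiedler and Kleinbock asked whether $c(n\alpha)$ always tends to $0$. We show that it does not. There are an irrational $\alpha$ and pairwise coprime integers $m_1,m_2,\ldots>1$ such that, for every product $n$ of distinct $m_k$, all but finitely many partial quotients of $n\alpha$ equal $1$ or $2$. The supremum over $\alpha$ of $\limsup_n c(n\alpha)$ is exactly $1/3$. Adapting the method by which Badea and Grivaux disproved a conjecture of Furstenberg, we also show that a generic infinite irreducible subshift is the limit set of the continued fraction of a counterexample.
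\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Synopsis}
Multiplying a real number by an integer is expected to destroy any special structure of its continued fraction. We recall one theorem, one problem and one conjecture which express this expectation. Write $\|x\|$ for the distance from $x$ to $\Z$. The \emph{Lagrange constant} of an irrational number $\alpha$ is
\[
c(\alpha)=\liminf_{q\to\infty}\,q\,\|q\alpha\|.
\]
It is positive exactly when $\alpha$ is badly approximable, that is, when the partial quotients of $\alpha$ are bounded. In that case $c(n\alpha)>0$ for every $n\ge1$. Boshernitzan conjectured that these constants cannot be bounded away from $0$, and this was proved in \cite{EFS}.

\begin{theorem}[Einsiedler, Fishman and Shapira]\label{thm:EFS}
For every irrational $\alpha$ one has $\inf_{n\ge1}c(n\alpha)=0$.
\end{theorem}

Thus $c(n\alpha)$ tends to $0$ along a subsequence. Badziahin, Bugeaud, Einsiedler and Kleinbock \cite{BBEK} asked whether the whole sequence does. Their problem also appears in Bugeaud's survey \cite{Bu}.

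\begin{problem}\label{prob}
Does every badly approximable number $\alpha$ satisfy $\lim_{n\to\infty}c(n\alpha)=0$?
\end{problem}

Call $(n_k)_{k\ge1}$ a \emph{chain} if it is a strictly increasing sequence of positive integers, each dividing the next. A positive answer to Problem~\ref{prob} would imply the mixed Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} for every chain; see \cite{Bu,HH} for this general form. The $p$-adic Littlewood conjecture is the case $n_k=p^k$.

\begin{conjecture}[mixed Littlewood conjecture]\label{conj:MLC}
For every irrational $\alpha$ and every chain $(n_k)$, one has $\inf_{k\ge1}\inf_{q\ge1}q\,\|qn_k\alpha\|=0$.
\end{conjecture}

The purpose of this paper is to answer Problem~\ref{prob} in the \emph{negative} (Theorem~\ref{thm:main}). We also determine how large $\limsup_n c(n\alpha)$ can be, and we show that the phenomenon is generic among limit sets of continued fractions. Conjecture~\ref{conj:MLC} itself is not decided here: we disprove only the variant in which $\inf_q$ is replaced by $\liminf_q$.

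The strategy comes from the work of Badea and Grivaux \cite{BG}. They considered the dilations by $q^n$ of a continuous $\times p$-invariant measure, which Furstenberg had conjectured to equidistribute. They chose periodic orbits whose periods satisfy a suitable congruence, so that dilation brings these orbits back to themselves. Such orbits are dense, and a Baire category argument carries the recurrence over to continuous measures.

In our setting a single periodic orbit is of no use, because $c(n\alpha)\to0$ when $\alpha$ is quadratic. We replace it by the Cantor set built from \emph{two} periodic words. If one period satisfies a suitable congruence, then an explicit integer matrix of large determinant maps this Cantor set to another one with the same partial quotients. We iterate this inside smaller and smaller Cantor sets, and use strong approximation to turn the matrices into multiplications by integers.

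\subsection{Background}
It is shown in \cite{BBEK} that $c(n\alpha)=O(1/n)$ as soon as some tail of the sequence of partial quotients of $\alpha$ is recurrent, meaning that each of its finite subwords occurs in it infinitely often. This covers quadratic irrationals, and uncountably many other badly approximable numbers. For quadratic $\alpha$, Aka and Shapira \cite{AS} obtained the finer statistics of the continued fractions of $p^k\alpha$. To our knowledge, no real number with $\limsup_nc(n\alpha)>0$ was known.

Measure rigidity gives further positive evidence. Theorem~\ref{thm:EFS} rests on it. So does the theorem of Einsiedler and Kleinbock \cite{EK} that the exceptions to the $p$-adic Littlewood conjecture form a set of Hausdorff dimension zero. Recently Aka and Gonen Cohen \cite{AG} proved an averaged equidistribution theorem for Hecke neighbours under a positive entropy assumption, with applications to patterns in continued fractions. It is an analogue of the theorem of Johnson and Rudolph \cite{JR} on the circle, whose limits were shown in \cite{BG}.

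Negative results were available over function fields. The counterexamples to the $t$-adic Littlewood conjecture of Adiceam, Nesharim and Lunnon \cite{ANL} in characteristic $3$, and of Lai and Sprang \cite{LS} in all odd characteristics, also refute the analogue of Problem~\ref{prob} there. They are built from the coefficients of special power series, and we do not use them.

The algebraic fact behind our construction is classical. In $\SL_2$, a word in two matrices has the same trace as its reversal \cite{Ho}, and the commutator $XY-YX$ conjugates both $X$ and $Y$ to their inverses \cite{Jo}. Related symmetries were used by McMullen \cite{McM} and Mercat \cite{Me} to produce periodic continued fractions with small partial quotients in a fixed quadratic field. Generic properties of subshifts were studied by Hochman \cite{Hoch} and by Pavlov and Schmieding \cite{PS}.

\subsection{Notation}\label{sec:notation}
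A \emph{word} is a finite sequence of positive integers. To $U=(u_1,\dots,u_j)$ we attach the matrix
\[
M(U)=\begin{pmatrix}u_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}u_j&1\\1&0\end{pmatrix},
\]
so that $M(UV)=M(U)M(V)$. For an infinite word $\omega$ we put $[\omega]=[\omega_1;\omega_2,\omega_3,\dots]$. Matrices act on the projective line by M\"obius transformations, and $M(U)\cdot[\omega]=[U\omega]$. An irrational number \emph{ends in} a set $E$ of infinite words if some tail of its sequence of partial quotients belongs to $E$. By Serret's theorem, two irrationals in the same $\GL_2(\Z)$-orbit have a common tail.

A \emph{pair} $(A,B)$ consists of two words of even length with $AB\ne BA$. We write $\la A,B\ra$ for the set of finite concatenations of $A$ and $B$, and $\la A,B\ra^\infty$ for the set of infinite ones. Two words commute only if they are powers of a common word, and two words which do not commute generate a free monoid \cite[Chapter~1]{Lo}.

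For a sequence $(m_k)$ of integers, $\Pi(m_k)$ denotes the set of all finite products of terms with distinct indices, including the empty product $1$.

Let $\cA$ be a finite set of at least two positive integers. For a subshift $Y\subseteq\cA^\Z$, let $\cL_N(Y)$ be the set of its words of length $N$. The non-empty subshifts of $\cA^\Z$ form a compact metrizable space, in which the sets $\{Y':\cL_N(Y')=\cL_N(Y)\}$ are a basis of neighbourhoods of $Y$. We let $\cT(\cA)$ be the closure of the set of infinite irreducible shifts of finite type. It contains every infinite irreducible subshift. For a finite set $\cB$ of non-empty words, $X(\cB)$ is the subshift of all bi-infinite concatenations of elements of $\cB$.

If the partial quotients of $\alpha$ eventually lie in $\cA$, the \emph{limit set} $Y(\alpha)$ is the subshift whose words are those occurring infinitely often in the expansion of $\alpha$. Perron's formula \cite[Chapter~1]{CF} reads
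\begin{equation}\label{eq:perron}
\frac1{c(\alpha)}=\max_{x\in Y(\alpha)}\Bigl([x_0;x_1,x_2,\dots]+[0;x_{-1},x_{-2},\dots]\Bigr).
\end{equation}
In particular $c(\alpha)$ depends continuously on $Y(\alpha)$.

\subsection{Main results}
The first result answers Problem~\ref{prob}.

\begin{theorem}[large Lagrange constants]\label{thm:main}
Let $(A,B)$ be a pair. There are pairwise coprime integers $m_1,m_2,\ldots>1$ with the following property. Every interval contains continuum many irrationals $\alpha$ such that
\[
n\alpha\ \text{ ends in }\ \la A,B\ra^\infty\qquad\text{for every }n\in\Pi(m_k).
\]
In particular, there is a badly approximable $\alpha$ such that, for infinitely many $n$, all but finitely many partial quotients of $n\alpha$ equal $1$ or $2$. For this $\alpha$, the sequence $c(n\alpha)$ does not tend to $0$.
\end{theorem}

A suitable choice of the pair gives the best possible constant.

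\begin{theorem}[the optimal constant]\label{thm:third}
For every $\varepsilon>0$ there are an irrational $\alpha$ and pairwise coprime integers $m_1,m_2,\ldots>1$ such that $c(n\alpha)>\frac13-\varepsilon$ for all $n\in\Pi(m_k)$. Moreover
\[
\sup_{\alpha\ \mathrm{irrational}}\ \limsup_{n\to\infty}c(n\alpha)=\frac13 .
\]
\end{theorem}

Taking $n_k=m_1\cdots m_k$, we see that the asymptotic variant of Conjecture~\ref{conj:MLC} fails.

\begin{corollary}\label{cor:MLC}
For every $\varepsilon>0$ there are an irrational $\alpha$ and a chain $(n_k)$ such that
$\liminf_{q\to\infty}q\,\|qn_k\alpha\|>\frac13-\varepsilon$ for every $k\ge1$.
\end{corollary}

So a proof of Conjecture~\ref{conj:MLC} for arbitrary chains cannot rely only on the tails of the continued fractions of the numbers $n_k\alpha$.

The last result is the counterpart of the main theorem of \cite{BG}. For a generic limit set, multiplication is recurrent.

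\begin{theorem}[generic limit sets]\label{thm:generic}
Let $\cA$ be a finite set of at least two positive integers. For every $Y$ in a residual subset of $\cT(\cA)$, there are an irrational $\alpha$ and pairwise coprime integers $m_1,m_2,\ldots>1$ such that:
\begin{enumerate}
\item[(a)] for every $n\in\Pi(m_k)$, the partial quotients of $n\alpha$ eventually lie in $\cA$;
\item[(b)] $Y(\alpha)=Y$;
\item[(c)] $Y(m_k\alpha)\to Y$, and hence $c(m_k\alpha)\to c(\alpha)>0$, as $k\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Overview}
Section~\ref{sec:criterion} gives a general criterion, Theorem~\ref{thm:criterion}, for a nested sequence of pairs to produce counterexamples. Theorems~\ref{thm:main} and~\ref{thm:third} are deduced from it in Section~\ref{sec:proofs}. Section~\ref{sec:generic} contains a density lemma and the category argument which proves Theorem~\ref{thm:generic}. In Section~\ref{sec:further} we show that a dense set of limit sets has the opposite behaviour, and we list some questions.

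\section{Classes of continued fractions with some large Lagrange constants}\label{sec:criterion}

We use the strong approximation theorem of Matthews, Vaserstein and Weisfeiler \cite{MVW,We} in the following form: \emph{a Zariski dense subgroup of $\SL_2(\Z)$ has open closure in $\SL_2(\widehat\Z)$.}

\begin{fact}\label{fact:SA}
Let $(A,B)$ be a pair. The group $\Gamma$ generated by $M(A)$ and $M(B)$ has open closure in $\SL_2(\widehat\Z)$. There is an integer $N(A,B)\ge1$ such that, for every $m$ coprime to $N(A,B)$, each element of $\SL_2(\Z/m\Z)$ is the reduction of $M(U)$ for some $U\in\la A,B\ra$.
\end{fact}

\begin{proof}
The matrices $M(A)$ and $M(B)$ are hyperbolic elements of $\SL_2(\Z)$. Their attracting fixed points $[AAA\cdots]$ and $[BBB\cdots]$ are distinct, since $AB\ne BA$, and are greater than $1$. Their repelling fixed points are the Galois conjugates of these, and are distinct and negative. By ping-pong, $\Gamma$ contains a free group of rank two, so it is Zariski dense.

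The closure of $\Gamma$ is therefore open, and contains the kernel of reduction modulo some integer $N(A,B)$. This kernel maps onto $\SL_2(\Z/m\Z)$ when $m$ is coprime to $N(A,B)$. Finally, a submonoid of a finite group is a subgroup, so inverses are not needed.
\end{proof}

Given a pair $(A,B)$ and an integer $r\ge1$, we put
\begin{equation}\label{eq:blocks}
B^+=BBA^rB,\qquad B^-=BA^rBB,
\end{equation}
and
\begin{equation}\label{eq:H}
t=\tr M(B),\qquad \tau=\tr M(A^rB),\qquad H=\frac{t\tau I-M(A)^{-r}}{t^2-1},\qquad m=\det H .
\end{equation}
Here $t\ge3$. Since $A$ and $B$ generate a free monoid, $(A,B^+)$ is again a pair.

Consider now a sequence of pairs $(A_k,B_k)$ and integers $r_k\ge1$, for $k\ge1$. We denote the objects in \eqref{eq:blocks} and \eqref{eq:H} by $B_k^\pm$, $t_k$, $H_k$ and $m_k$. The sequence satisfies \emph{assumption} (R) if, for every $k\ge1$:
\begin{enumerate}
\item[(R1)] $A_{k+1}$ and $B_{k+1}$ belong to $\la A_k,B_k^+\ra$;
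\item[(R2)] $M(A_k)^{r_k}\equiv I \pmod{(t_k^2-1)Q_k}$, where $Q_k=N(A_k,B_k)\,m_1\cdots m_{k-1}$.
\end{enumerate}
Lemma~\ref{lem:H} below shows, by induction on $k$, that $m_k$ is a positive integer, so (R2) makes sense. Once the earlier terms and $(A_k,B_k)$ are given, (R2) holds whenever $r_k$ is a multiple of the order of $M(A_k)$ in a certain finite group.

\begin{theorem}\label{thm:criterion}
Under assumption \emph{(R)}, the $m_k$ are pairwise coprime integers greater than $1$. For every word $W_0$, there are continuum many irrationals $\alpha$ whose expansion begins with $W_0$ and such that:
\begin{enumerate}
\item[(i)] $\alpha$ ends in $\la A_k,B_k\ra^\infty$ for every $k\ge1$;
\item[(ii)] whenever $k_1<\dots<k_s$, the number $m_{k_1}\cdots m_{k_s}\alpha$ ends in $\la A_{k_1},B_{k_1}\ra^\infty$.
\end{enumerate}
\end{theorem}

\subsection{An integer matrix which reverses a block}
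The main tool is the following lemma.

\begin{lemma}\label{lem:H}
Let $(A,B)$ be a pair, and let $Q,r\ge1$ satisfy $M(A)^r\equiv I\pmod{(t^2-1)Q}$. Then:
\begin{enumerate}
\item[(a)] $HM(A)=M(A)H$ and $HM(B^+)=M(B^-)H$;
\item[(b)] $H$ has integer entries, their greatest common divisor is $1$, and $H\equiv I\pmod Q$;
\item[(c)] $m>1$ and $m\equiv1\pmod Q$;
\item[(d)] if $\omega\in\la A,B^+\ra^\infty$, then $H\cdot[\omega]=[\omega']$ for some $\omega'\in\la A,B^-\ra^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=M(A)^r$ and $D=M(B)$. Put
\[
K=t\tau I-C^{-1}=(t^2-1)H,\qquad K'=t\tau I-C .
\]
Since $C+C^{-1}=(\tr C)I$, we have $KK'=K'K=\kappa I$, where
\begin{equation}\label{eq:det}
\kappa=\det K=t\tau\,(t\tau-\tr C)+1 .
\end{equation}

(a) The matrix $K$ is a polynomial in $M(A)$, which gives the first identity. By the Cayley--Hamilton theorem, $D^2=tD-I$ and $(CD)^2=\tau CD-I$. The second relation gives $DCD=\tau D-C^{-1}$. Therefore
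\begin{align*}
M(B^+)&=D^2CD=t\,DCD-CD=K'D-tC^{-1},\\
M(B^-)&=DCD^2=t\,DCD-DC=DK'-tC^{-1}.
\end{align*}
As $K$ commutes with $C$, it follows that
\[
KM(B^+)=\kappa D-tKC^{-1}=M(B^-)K .
\]

(b) Modulo $(t^2-1)Q$ we have $C\equiv I$, hence $\tau\equiv t$ and $K\equiv(t^2-1)I$. So $H$ is an integer matrix and $H\equiv I\pmod Q$.

Let $g$ be the greatest common divisor of the entries of $K$, and work modulo $g$. With $s=t\tau$ we have $C^{-1}\equiv sI$. Taking determinants gives $s^2\equiv1$, so that $C\equiv sI$ and $\tau=\tr(CD)\equiv st$. Hence $s=t\tau\equiv st^2$. Since $s$ is invertible modulo $g$, we conclude that $g$ divides $t^2-1$. Thus $g=t^2-1$, and the entries of $H$ have greatest common divisor $1$.

(c) The congruence follows from (b). All entries of $C$ and $D$ are at least $1$, because these are the matrices of non-empty words of even length. Hence $\tau\ge\tr C$ and $\tau\ge t+1$. By \eqref{eq:det},
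\[
\kappa>t(t-1)\tau^2\ge t(t-1)(t+1)^2>(t^2-1)^2,
\]
and so $m=\kappa/(t^2-1)^2>1$.

(d) Write $\omega=U_1U_2\cdots$ with each $U_i\in\{A,B^+\}$. Let $U_i'=A$ if $U_i=A$, and $U_i'=B^-$ otherwise. The periodic point $\theta=[AAA\cdots]$ is fixed by $M(A)$. It is therefore fixed by $H$, which is an invertible polynomial in $M(A)$. By (a),
\[
H\cdot[U_1\cdots U_jAAA\cdots]=M(U_1'\cdots U_j')H\cdot\theta=[U_1'\cdots U_j'AAA\cdots].
\]
Letting $j\to\infty$ gives $H\cdot[\omega]=[U_1'U_2'\cdots]$.
\end{proof}

\begin{remark}
Parts (a) and (d) do not use the congruence. For instance, if $A=(1,1)$, $B=(2,2)$ and $r=1$, then
\[
K=\begin{pmatrix}89&1\\1&88\end{pmatrix},\qquad
M(B^+)=\begin{pmatrix}432&181\\179&75\end{pmatrix},\qquad
M(B^-)=\begin{pmatrix}432&179\\181&75\end{pmatrix}.
\]
The matrix $K$, of determinant $7831$, replaces each block $22221122$ by $22112222$ and leaves each block $11$ unchanged. The role of the congruence is to make $H$ trivial at finitely many prescribed primes.
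\end{remark}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Apply Lemma~\ref{lem:H} with $Q=Q_k$. It shows that $m_k>1$, that $m_k$ is coprime to $N(A_k,B_k)$ and to $m_1,\dots,m_{k-1}$, and that
\begin{equation}\label{eq:cong}
H_k\equiv I\pmod{m_j}\qquad\text{for }j<k .
\end{equation}
By (R1), we also have
\begin{equation}\label{eq:nest}
\la A_l,B_l\ra\subseteq\la A_k,B_k^+\ra\subseteq\la A_k,B_k\ra\qquad\text{for }l>k .
\end{equation}

We regard elements of $\Z^2$ as row vectors, and put $\Lambda_k=\Z^2H_k$. This lattice contains $m_k\Z^2$, so membership in it depends only on the class modulo $m_k$. By Lemma~\ref{lem:H}(b) and the Smith normal form, $\Lambda_k$ contains a primitive vector. For a word $W$, let $y(W)$ be the second row of $M(W)$. It is a primitive vector, and $y(WU)=y(W)M(U)$.

\begin{fact}\label{fact:steer}
For every word $W$ and every $k\ge1$, there is $U\in\la A_k,B_k\ra$ such that $y(WU)\in\Lambda_k$. Moreover, $y(WUV)\in\Lambda_k$ for every $V\in\la A_k,B_k^+\ra$.
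\end{fact}

\begin{proof}
The group $\SL_2(\Z)$ is transitive on primitive vectors, so $y(W)G\in\Lambda_k$ for some $G\in\SL_2(\Z)$. By Fact~\ref{fact:SA} there is $U\in\la A_k,B_k\ra$ with $M(U)\equiv G\pmod{m_k}$. This proves the first assertion. By Lemma~\ref{lem:H}(a), $H_kM(V)=M(V')H_k$ for some word $V'$. Hence $\Lambda_kM(V)=\Lambda_k$, which proves the second.
\end{proof}

We choose words $W_1,W_2,\dots$ inductively. At step $k$, pick either of the two words $P_k\in\{A_kB_k,\,B_kA_k\}$. Apply Fact~\ref{fact:steer} to $W=W_0\cdots W_{k-1}P_k$ to obtain a word $U_k$, and put $W_k=P_kU_k\in\la A_k,B_k\ra$. Set
\[
\alpha=[W_0W_1W_2\cdots].
\]
The two choices for $P_k$ are distinct words of the same length, so we obtain continuum many numbers $\alpha$. Property (i) follows from \eqref{eq:nest}. By \eqref{eq:nest} and Fact~\ref{fact:steer},
\begin{equation}\label{eq:member}
y(W_0\cdots W_l)\in\Lambda_k\qquad\text{whenever }1\le k\le l .
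\end{equation}

To prove (ii), fix $k_1<\dots<k_s=l$, and put
\[
n=m_{k_1}\cdots m_{k_s},\qquad F=H_{k_1}\cdots H_{k_s},\qquad W=W_0\cdots W_l,\qquad \xi=[W_{l+1}W_{l+2}\cdots].
\]
Thus $\det F=n$ and $\alpha=M(W)\cdot\xi$.

\begin{fact}\label{fact:equiv}
The numbers $n\alpha$ and $F\cdot\xi$ lie in the same $\GL_2(\Z)$-orbit.
\end{fact}

\begin{proof}
We first check that $y(W)\in\Z^2F$. By \eqref{eq:member}, $y(W)$ lies in each of $\Lambda_{k_1},\dots,\Lambda_{k_s}$. Write $y(W)=y'H_{k_s}$ with $y'\in\Z^2$. For $i<s$, \eqref{eq:cong} gives $y'\equiv y(W)\pmod{m_{k_i}}$, so $y'$ lies in each of $\Lambda_{k_1},\dots,\Lambda_{k_{s-1}}$. Repeating this step with $H_{k_{s-1}},\dots,H_{k_1}$ proves the claim.

Now consider
\[
G=\begin{pmatrix}n&0\\0&1\end{pmatrix}M(W)\,F^{-1}.
\]
Its first row is integral because $nF^{-1}$ is an integer matrix. Its second row is $y(W)F^{-1}$, which is integral by the claim. Its determinant is $\pm1$. Hence $G\in\GL_2(\Z)$, and $n\alpha=G\cdot(F\cdot\xi)$.
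\end{proof}

It remains to compute the expansion of $F\cdot\xi$. By \eqref{eq:nest}, the expansion of $\xi$ belongs to $\la A_{k_s},B_{k_s}^+\ra^\infty$. By Lemma~\ref{lem:H}(d), the expansion of $H_{k_s}\cdot\xi$ belongs to
\[
\la A_{k_s},B_{k_s}^-\ra^\infty\subseteq\la A_{k_s},B_{k_s}\ra^\infty .
\]
If $s>1$, this set is contained in $\la A_{k_{s-1}},B_{k_{s-1}}^+\ra^\infty$ by \eqref{eq:nest}, so Lemma~\ref{lem:H}(d) applies to $H_{k_{s-1}}$, and so on. After $s$ steps we find that the expansion of $F\cdot\xi$ belongs to $\la A_{k_1},B_{k_1}\ra^\infty$. Fact~\ref{fact:equiv} and Serret's theorem now give (ii). This completes the proof of Theorem~\ref{thm:criterion}.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:third}}\label{sec:proofs}

\subsection{Answering Problem~\ref{prob}: proof of Theorem~\ref{thm:main}}
Put $A_k=A$ for all $k$, and $B_1=B$. Given $B_k$, let $r_k$ be the order of $M(A)$ modulo $(t_k^2-1)Q_k$, and put
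\[
B_{k+1}=B_k^+=B_kB_kA^{r_k}B_k .
\]
Assumption (R) holds. Every number $\alpha$ given by Theorem~\ref{thm:criterion} is such that $n\alpha$ ends in $\la A,B\ra^\infty$ for all $n\in\Pi(m_k)$. The integers $m_k$ do not depend on $W_0$. A suitable choice of $W_0$ places $\alpha$ in any given subinterval of $(1,\infty)$, and adding an integer to $\alpha$ does not change the tail of any $n\alpha$. This proves the first assertion.

For the second, take $A=(1,1)$ and $B=(2,2)$. Then \eqref{eq:perron} gives $c(n\alpha)\ge1/4$ for every $n$ in the infinite set $\Pi(m_k)$.\qed

\subsection{The optimal constant: proof of Theorem~\ref{thm:third}}
Fix $N\ge2$. Let $A$ be the word consisting of $2N$ letters $2$, and let $B=(1,1)A$. Then $(A,B)$ is a pair. In a point $x\in X(\{A,B\})$, the letters $1$ come in runs of length two, which are separated by at least $2N$ letters $2$. We bound
\[
\lambda(x)=[x_0;x_1,x_2,\dots]+[0;x_{-1},x_{-2},\dots].
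\]
If $x_0=1$, then $\lambda(x)<3$. If $x_{-1}=x_0=x_1=2$, then $\lambda(x)<2+\frac12+\frac12=3$. In the remaining case $x_0=2$ and exactly one of its neighbours is $1$. By symmetry we may assume that it is $x_1$. Then
\[
\lambda(x)=[2;1,1,u]+[0;2,v],
\]
where the expansions of the real numbers $u$ and $v$ both begin with at least $2N-2$ letters $2$. Since
\[
[2;1,1,u]+[0;2,u]=2+\frac{u+1}{2u+1}+\frac{u}{2u+1}=3,
\]
we get $\lambda(x)\le3+|u-v|\le3+\delta_N$, where $\delta_N\to0$ as $N\to\infty$. By Theorem~\ref{thm:main} and \eqref{eq:perron}, there are $\alpha$ and $(m_k)$ with $c(n\alpha)\ge1/(3+\delta_N)$ for all $n\in\Pi(m_k)$. This proves the first assertion, and shows that the supremum is at least $1/3$.

Conversely, Markov's theorem \cite{CF} implies that $c(\beta)\le1/3$ for every irrational $\beta$ which is not quadratic. So if $\alpha$ is not quadratic, then $c(n\alpha)\le1/3$ for all $n$. If $\alpha$ is quadratic, then $c(n\alpha)=O(1/n)$ by \cite{BBEK}. In both cases $\limsup_nc(n\alpha)\le1/3$.\qed

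\section{The generic case: proof of Theorem~\ref{thm:generic}}\label{sec:generic}

Throughout this section $\cA$ is fixed, and $\cT=\cT(\cA)$.

\subsection{Density of subshifts generated by two periodic words}
The next lemma plays the part that the density of periodic measures plays in \cite{BG}.

\begin{lemma}\label{lem:density}
Let $\cB$ be a finite set of non-empty words of even length, let $Z\subseteq X(\cB)$ be an infinite irreducible shift of finite type, and let $N\ge1$. There is a pair $(A,B)$ such that:
\begin{enumerate}
\item[(a)] $A$ and $B$ are concatenations of elements of $\cB$;
\item[(b)] $X(\{A,B\})\subseteq Z$;
\item[(c)] each of $A$ and $B$ contains every word of $\cL_N(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be such that $Z$ is defined by forbidding words of length $J$. By irreducibility, there is $z\in Z$ whose right half contains every word of $Z$ infinitely often. Cut $z$ into elements of $\cB$. Infinitely many cuts in the right half are followed by the same word $S$ of length $J$. Call their positions $i_0<i_1<\cdots$, and let $U_j$ be the part of $z$ between the cuts $i_0$ and $i_j$.

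For all large $j$, the word $U_j$ begins with $S$ and contains every word of $\cL_N(Z)$. It is a concatenation of elements of $\cB$, and $U_jS$ occurs in $z$. In a concatenation of such words, each subword of length $J$ lies in some $U_jS$. So all such concatenations belong to $Z$.

Let $A=U_j$ for one large $j$. If every later $U_i$ commuted with $A$, they would all be powers of the primitive root of $A$. Then $z$ would be eventually periodic, and $Z$ would be finite. So we can take for $B$ a later $U_i$ which does not commute with $A$.
\end{proof}

\begin{fact}\label{fact:open}
For every pair $(A,B)$ of words over $\cA$, there is a non-empty open subset of $\cT$ all of whose elements are contained in $X(\{A,B\})$.
\end{fact}

\begin{proof}
The subshift $X(\{A,B\})$ is sofic. It has positive entropy, because $AB$ and $BA$ are distinct words of the same length. Every sofic shift of positive entropy contains a shift of finite type of positive entropy \cite{Ma}. Passing to an irreducible component, we find an infinite irreducible shift of finite type $Z'\subseteq X(\{A,B\})$. The set $\{Y\in\cT:Y\subseteq Z'\}$ contains $Z'$, and it is open because $Z'$ is of finite type.
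\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
We use the Banach--Mazur form of the Baire category theorem \cite[Theorem~8.33]{Ke}. Two players alternately choose non-empty open sets
\[
\mathcal U_1\supseteq\mathcal V_1\supseteq\mathcal U_2\supseteq\mathcal V_2\supseteq\cdots
\]
in $\cT$. A subset of $\cT$ is residual if the second player has a strategy which forces $\bigcap_k\mathcal V_k$ to be contained in it.

Let $\cB_0$ be the set of all words of length two over $\cA$, so that $X(\cB_0)=\cA^\Z$. Suppose that the first player has just chosen $\mathcal U_k$, and that every element of $\mathcal U_k$ is contained in $X(\cB_{k-1})$. The second player proceeds in three steps.

First, choose an infinite irreducible shift of finite type $Z_k\in\mathcal U_k$. Choose $N_k\ge k$ such that $\mathcal U_k$ contains every $Y\in\cT$ with $\cL_{N_k}(Y)=\cL_{N_k}(Z_k)$. Lemma~\ref{lem:density}, applied to $\cB_{k-1}$, $Z_k$ and $N_k$, gives a pair $(A_k,B_k)$. By parts (b) and (c) of that lemma,
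\begin{equation}\label{eq:lang}
\cL_{N_k}(Y)=\cL_{N_k}(Z_k)\qquad\text{for every non-empty subshift }Y\subseteq X(\{A_k,B_k\}).
\end{equation}
Second, choose $r_k$ satisfying (R2), and put $\cB_k=\{A_k,B_k^+\}$. Third, use Fact~\ref{fact:open} to choose a non-empty open set $\mathcal V_k$ all of whose elements are contained in $X(\cB_k)$. Since $X(\cB_k)\subseteq X(\{A_k,B_k\})$, \eqref{eq:lang} shows that $\mathcal V_k\subseteq\mathcal U_k$. So the move is legal, and the strategy can be continued.

In any run of the game, Lemma~\ref{lem:density}(a) gives (R1). Hence assumption (R) holds. Let $\alpha$ and $(m_k)$ be given by Theorem~\ref{thm:criterion}, and let $Y\in\bigcap_k\mathcal V_k$.

Every number $n\alpha$ with $n\in\Pi(m_k)$ ends in $\la A_1,B_1\ra^\infty$, which gives assertion (a). For each $k$, the three subshifts $Y$, $Y(\alpha)$ and $Y(m_k\alpha)$ are contained in $X(\{A_k,B_k\})$. By \eqref{eq:lang} they have the same words of length $N_k$. Since $N_k\to\infty$, we obtain $Y(\alpha)=Y$ and $Y(m_k\alpha)\to Y$. Finally, $c(m_k\alpha)\to c(\alpha)$ by \eqref{eq:perron}. Thus every element of $\bigcap_k\mathcal V_k$ satisfies the conclusion of the theorem, and the set of such subshifts is residual.\qed

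\section{Further results and remarks}\label{sec:further}

\subsection{A complement to a result of Badziahin, Bugeaud, Einsiedler and Kleinbock}
By \cite{BBEK}, no tail of the expansion of a counterexample is recurrent. The following variant of their argument gives an obstruction which depends only on the limit set.

\begin{proposition}\label{prop:positive}
Let $\alpha$ be badly approximable. If $Y(\alpha)$ contains an infinite irreducible shift of finite type, then $c(n\alpha)=O(1/n)$.
\end{proposition}

\begin{proof}
We may assume that $\alpha>1$. By Lemma~\ref{lem:density}, $Y(\alpha)$ contains $X(\{A,B\})$ for some pair $(A,B)$. Let $\Gamma$ be the group generated by $M(A)$ and $M(B)$. By Fact~\ref{fact:SA}, its closure has finite index in $\SL_2(\widehat\Z)$. So there is a finite set $E$ of primitive column vectors such that, for every $n$, each primitive column vector is congruent modulo $n$ to $\gamma v$ for some $\gamma\in\Gamma$ and $v\in E$. Let $R$ be the maximum of $|v_1|+|v_2|$ over $v\in E$.

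Fix $n$. Choose $U\in\la A,B\ra$ such that the matrices $M(U')$, where $U'$ runs over the prefixes of $U$ in $\la A,B\ra$, cover the image of $\Gamma$ modulo $n$. The word $U$ occurs infinitely often in the expansion of $\alpha$. Consider one occurrence, and let $W$ be the word preceding it. For some prefix $U'$ and some $v\in E$ we have $M(U')v\equiv M(W)^{-1}\binom10\pmod n$. Hence the non-zero vector
\[
\binom pq=M(WU')\,v
\]
satisfies $n\mid q$. The columns of $M(WU')$ are two consecutive convergents of $\alpha$, with denominators $q_j\ge q_{j-1}$. Therefore $|q|\le Rq_j$ and $|q\alpha-p|\le R/q_j$. As the occurrence of $U$ moves to infinity, $|q\alpha-p|\to0$, and so $|q|\to\infty$. Writing $q'=|q|/n$, we get $q'\|q'n\alpha\|\le R^2/n$ for arbitrarily large $q'$. Thus $c(n\alpha)\le R^2/n$.
\end{proof}

Infinite irreducible shifts of finite type are dense in $\cT(\cA)$. So a dense set of limit sets forces $c(n\alpha)$ to decay like $1/n$, while a generic limit set admits a number $\alpha$ for which $c(n\alpha)$ does not decay at all.

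\subsection{Some open questions}
Theorem~\ref{thm:criterion} controls the tail of each $n\alpha$, but not its first partial quotients. These come from the matrix $G$ in Fact~\ref{fact:equiv}, on which we have no bound. This is why Corollary~\ref{cor:MLC} falls short of disproving Conjecture~\ref{conj:MLC}.

\begin{question}
Is there an irrational $\alpha$ such that $\inf_{q\ge1}q\,\|qn\alpha\|$ stays bounded away from $0$ along an infinite set of integers $n$?
\end{question}

Our multipliers grow very fast, and we have no control over their prime factors.

\begin{question}
Does $c(p\alpha)$ tend to $0$ along the primes $p$, for every irrational $\alpha$? For a fixed prime $p$, does $c(p^k\alpha)$ always tend to $0$ as $k\to\infty$?
\end{question}

Finally, Theorem~\ref{thm:third} does not say whether the supremum is attained.

\begin{question}
Is there an irrational $\alpha$ with $\limsup_nc(n\alpha)=1/3$?
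\end{question}

\begin{thebibliography}{99}

\bibitem{ANL} F. Adiceam, E. Nesharim and F. Lunnon, \emph{On the $t$-adic Littlewood conjecture}, Duke Math. J. \textbf{170} (2021), 2371--2419.

\bibitem{AG} M. Aka and S. Gonen Cohen, \emph{Equidistribution of Hecke neighbours and continued fraction patterns}, preprint (2026), arXiv:2611.15558.

\bibitem{AS} M. Aka and U. Shapira, \emph{On the evolution of continued fractions in a fixed quadratic field}, J. Anal. Math. \textbf{134} (2018), 335--397.

\bibitem{BG} C. Badea and S. Grivaux, \emph{Around Furstenberg's times $p$, times $q$ conjecture: times $p$-invariant measures with some large Fourier coefficients}, Discrete Anal. (2024), Paper No.~10.

\bibitem{BBEK} D. Badziahin, Y. Bugeaud, M. Einsiedler and D. Kleinbock, \emph{On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture}, Compos. Math. \textbf{151} (2015), no.~9.

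\bibitem{Bu} Y. Bugeaud, \emph{Around the Littlewood conjecture in Diophantine approximation}, Publ. Math. Besan\c con Alg\`ebre Th\'eorie Nr. (2014), no.~1, 5--18.

\bibitem{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{EFS} M. Einsiedler, L. Fishman and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. \textbf{21} (2011), 14--35.

\bibitem{EK} M. Einsiedler and D. Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. \textbf{143} (2007), 689--702.

\bibitem{HH} S. Harrap and A. Haynes, \emph{The mixed Littlewood conjecture for pseudo-absolute values}, Math. Ann. \textbf{357} (2013), 941--960.

\bibitem{Hoch} M. Hochman, \emph{Genericity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 125--165.

\bibitem{Ho} R. D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

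\bibitem{JR} A. Johnson and D. J. Rudolph, \emph{Convergence under $\times_q$ of $\times_p$ invariant measures on the circle}, Adv. Math. \textbf{115} (1995), 117--140.

\bibitem{Jo} T. J\o rgensen, \emph{Closed geodesics on Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{72} (1978), 140--142.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{LS} L. Lai and J. Sprang, \emph{On the $P(t)$-adic Littlewood conjecture in odd characteristics}, preprint (2026), arXiv:2606.00633.

\bibitem{Lo} M. Lothaire, \emph{Combinatorics on words}, Cambridge Univ. Press, 1997.

\bibitem{Ma} B. Marcus, \emph{Sofic systems and encoding data}, IEEE Trans. Inform. Theory \textbf{31} (1985), 366--377.

\bibitem{dMT} B. de Mathan and O. Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. \textbf{143} (2004), 229--245.

\bibitem{MVW} C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups. I}, Proc. London Math. Soc. (3) \textbf{48} (1984), 514--532.

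\bibitem{McM} C. T. McMullen, \emph{Uniformly Diophantine numbers in a fixed real quadratic field}, Compos. Math. \textbf{145} (2009), 827--844.

\bibitem{Me} P. Mercat, \emph{Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), 111--146.

\bibitem{PS} R. Pavlov and S. Schmieding, \emph{On the structure of generic subshifts}, Nonlinearity \textbf{36} (2023), 4904--4953.

\bibitem{We} B. Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. (2) \textbf{120} (1984), 271--315.

\end{thebibliography}

\end{document}
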